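\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\EE}{E}

\title{Coloring Graphs by Translates:\\
Between the Fractional and the Ordinary Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fractional graph coloring and the theory of recurrence meet in the following
problem. Given a graph $G$, assign to its vertices translates of a single
subset $A$ of a finite abelian group, so that adjacent vertices receive
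disjoint translates. The reciprocal of the supremum of the densities of such
sets $A$ is the gyrochromatic number $\chi_g(G)$. It lies between the
fractional chromatic number $\chi_f(G)$ and the chromatic number $\chi(G)$.

We study the following question:
\begin{itemize}
\item How large can the ratio $\chi_g(G)/\chi_f(G)$ be?
\end{itemize}
To our knowledge, it was not known whether this ratio is bounded.

We show that its largest value is $(1+o(1))\ln\Delta$ among graphs with
independence number at most $\Delta$, and $\Theta(\log N)$ among graphs with at
most $N$ vertices. We also prove that Kneser graphs satisfy
$\chi_g(K(n,k))=(1-o(1))n$ whenever $k=o(\log n)$, although
$\chi_f(K(n,k))=n/k$. Candela et al.\ asked whether $\chi_g\le f(\chi_f)$ for
some function $f$. We do not answer that question, but our results exclude
every linear $f$: a nondecreasing $f$ must satisfy $f(y)\ge(1-o(1))y\ln y$. The
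proof counts the sums and the differences of $A$ with the translations at the
same time.
\end{abstract}

\section{Introduction}

\subsection{Setup and the gyrochromatic number}

All graphs in this paper are finite and simple. A fractional coloring of a graph
assigns to its vertices sets of equal measure in a probability space, with
disjoint sets at the two ends of every edge. We are interested in what happens
when all these sets have to be translates of each other.

\begin{definition}\label{def:base}
A \emph{coloring by translates} of a graph $G=(V,E)$ consists of a finite abelian
group $\Gamma$, a non-empty set $A\subseteq\Gamma$ and elements
$(T_v)_{v\in V}$ of $\Gamma$ such that
\[
  (A+T_v)\cap(A+T_w)=\emptyset \qquad\text{for every } vw\in E .
\]
Its \emph{cost} is $|\Gamma|/|A|$. The \emph{gyrochromatic number} $\chi_g(G)$ is
the infimum of the costs of such colorings.
\end{definition}

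Sets $A$ of this kind were introduced by Avila and Candela \cite{AC16} in
connection with Rokhlin's lemma. The parameter $\chi_g$ was defined by Candela,
Catal\'a, Hancock, Kabela, Kr\'al', Lamaison and Vena \cite{CCH21}. They use
Borel subsets of the circle and prove that this gives the same value as
Definition~\ref{def:base}. They also show that
\[
  \chi_f(G)\le\chi_g(G)\le\chi(G),
\]
and that both inequalities can be strict. For example, they exhibit a graph with
$\chi_f=5$ and $50/9\le\chi_g<6$.

They ask \cite[Problem 2]{CCH21} whether $\chi_g$ is bounded by a function of
$\chi_f$. All the lower bounds on $\chi_g$ that we are aware of stay within a
constant factor of $\chi_f$. The subject of this paper is the quantitative side
of their problem, namely the largest possible value of $\chi_g/\chi_f$.

\subsection{Independent sets in Cartesian powers}

The Cartesian power $G^{\square t}$ has vertex set $V^t$. Two tuples are adjacent
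if they differ in exactly one coordinate and are adjacent in that coordinate. The
largest density of an independent set in $G^{\square t}$ converges to a limit
$I(G)$, the \emph{ultimate independence ratio} \cite{HYZ94,HHP95}. Colorings by
translates give large independent sets in all the powers at once:

\begin{theorem}[\cite{Zhu96}, see also Section 7 of \cite{CCH21}]\label{thm:zhu}
Every graph satisfies $1/\chi_g(G)\le I(G)\le 1/\chi_f(G)$.
\end{theorem}

The natural test cases are the Kneser graphs $K(n,k)$, $n\ge 2k$. Their vertices
are the $k$-subsets of $[n]:=\{1,\dots,n\}$, and their edges join disjoint sets.
We have $\chi_f(K(n,k))=n/k$ by the Erd\H{o}s--Ko--Rado theorem \cite{EKR61} and
$\chi(K(n,k))=n-2k+2$ by a theorem of Lov\'asz \cite{Lov78}. The recent preprint
\cite{Car26} gives, for $n>2k\ge4$, the bound
\[
  I(K(n,k))\le\frac{\binom{n-1}{k-1}-1}{\binom nk-1}.
\]
For fixed $k$ this places $\chi_g(K(n,k))$ between $(1+o(1))n/k$ and $n-2k+2$, and
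so leaves a gap of a factor $k$.

\subsection{Obstructions from recurrence}\label{sec:kriz}

A large chromatic number does not force a large gyrochromatic number, even for
Kneser graphs. This is the phenomenon behind K\v{r}\'i\v{z}'s separation of
topological and measurable recurrence \cite{Kri87}. Let $\Gamma=\bbZ_2^n$, let
$T_e$ be the indicator vector of the $k$-set $e$, and let $A$ consist of the
vectors of weight less than $k$. For disjoint $e,e'$ the vector $T_e+T_{e'}$ has
weight $2k$, so it is not a sum of two elements of $A$. Hence
\begin{equation}\label{eq:kriz}
  \chi_g(K(n,k))=2+o(1)\qquad\text{if } n-2k=o(\sqrt n).
\end{equation}
So the topological lower bounds on $\chi$ do not carry over to $\chi_g$.

\subsection{Basic example}\label{sec:basic}

Suppose that an abelian group contains elements $T_{ij}$, one for each pair
$\{i,j\}\subseteq[n]$, and a set $A$ such that
\[
  T_{ij}-T_{i'j'}\notin A-A\qquad\text{whenever } i,j,i',j' \text{ are distinct}.
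\]
How dense can $A$ be? The choice $\Gamma=\bbZ_n$, $T_{ij}=\min(i,j)$, $A=\{0\}$
gives density $1/n$. A matching on $[n]$ gives $\lfloor n/2\rfloor$ disjoint
translates of $A$, so the density is at most about $2/n$. We will see that the
answer is $(1+o(1))/n$.

\subsection{Our results}

\subsubsection{The largest ratio}

The greedy algorithm colors any graph with at most $(1+\ln\alpha(G))\chi_f(G)$
colors, where $\alpha(G)$ is the independence number \cite{Lov75}. In the worst
case, translates do no better than this, even in the leading constant.

\begin{theorem}[cf.~Theorem~\ref{thm:ratio}]
The supremum of $\chi_g(G)/\chi_f(G)$ over graphs with $\alpha(G)\le\Delta$ is
$(1+o(1))\ln\Delta$. Over graphs with at most $N$ vertices it is $\Theta(\log N)$.
\end{theorem}

\subsubsection{Kneser graphs}

For small $k$, Kneser graphs behave in the opposite way to \eqref{eq:kriz}.

\begin{theorem}[cf.~Theorem~\ref{thm:kneser}]
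If $k=o(\log n)$, then $\chi_g(K(n,k))=(1-o(1))n$.
\end{theorem}

This is an asymptotic density version of Lov\'asz's theorem. If $K(n,k)$ has a
homomorphism to a Cayley graph of a finite abelian group, then that Cayley graph
has chromatic number at least $n-2k+2$. We obtain the stronger conclusion that
its independence ratio is at most $(1+o(1))/n$.

\subsubsection{Symmetric independent sets and hat guessing}

The quantity $1/\chi_g(G)$ is the limiting density of those independent sets in
$G^{\square t}$ that are invariant under permuting the coordinates
(Theorem~\ref{thm:symmetric}). This gives our bound an interpretation in a sparse
variant of Levine's hat game.

Each of $t$ players wears a stack of $n$ hats, of which exactly $k$ are black.
The stacks are uniformly random and independent. Each player sees the other
stacks and points to one of her own hats, and the team wins if all the chosen
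hats are black. Call a strategy \emph{anonymous} if every player applies the same
function to the multiset of stacks that she sees.

\begin{theorem}[cf.~Corollary~\ref{cor:hats}]
Let $k=o(\log n)$. As $t\to\infty$, the best anonymous strategy wins with
probability $(1+o(1))/n$, where $o(1)$ tends to zero with $n\to\infty$.
\end{theorem}

A lone player succeeds with probability $k/n$. A large anonymous team does no
better, asymptotically, than it would with one black hat per stack.

\subsection{Other related work}

Alon, Friedgut, Kalai and Kindler \cite{AFKK23} relate Levine's hat problem to
independent sets in Cartesian powers of Kneser graphs. They conjecture that the
relevant densities tend to zero. Their setting has hats that are black with
probability $1/2$ and allows arbitrary strategies, and our results do not apply
to it.

Upper bounds on $I(G)$ give lower bounds on $\chi_g(G)$ through
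Theorem~\ref{thm:zhu}. Such bounds are usually obtained by analyzing a fixed small
product, see for instance \cite{HHP95,Zhu96,CKP25}.

\subsection{Proof ideas: sums and differences}

A coloring by translates produces two families of independent sets, one from the
sets $A+T_v$ and one from the sets $A-T_v$. The second family exists only because
the group is abelian. Commutativity is used in the same way in the lower bound
lemma of \cite{CCH21}, and it is also the basis of Pl\"unnecke's method in
additive combinatorics \cite{Plu70}.

We compare the two families at a single point of $A$. Each star of the Kneser
graph then contributes roughly $r/p$ to one count and $p/r$ to the other. We have
no control over $r$ and $p$, but the sum of the two contributions is at least
$2$. This play with reciprocal sizes is reminiscent of Conway's proof of the de
Bruijn--Erd\H{o}s theorem \cite[Chapter 19]{vLW01}. The other ingredients are
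standard: a crude form of the Hilton--Milner theorem \cite{HM67}, and the
integrality gap of random set cover instances.

\subsection{Outline of the paper}

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:results} states
the theorems precisely. Section~\ref{sec:sketch} explains the argument in a
simplified case and describes what remains open. Our main tool, a covering
theorem, is proved in Section~\ref{sec:covering}. It is applied to Kneser graphs
in Section~\ref{sec:kneser} and to random families in Section~\ref{sec:ratio}.
Section~\ref{sec:symmetric} treats Cartesian powers.

\section{Notation and Preliminaries}\label{sec:notation}

\subsection{Notation}

A \emph{$k$-family} is a finite non-empty indexed family $\cH=(e_v)_{v\in V}$ of
$k$-element subsets of a finite ground set. Repetitions are allowed and are
counted. Elements of the ground set are called \emph{points} and are denoted by
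$u,u'$. Indices are denoted by $v,w$, and the cost of a coloring by $x$.

The \emph{disjointness graph} $\KG(\cH)$ has vertex set $V$, and $vw$ is an edge
if $e_v\cap e_w=\emptyset$. The \emph{star} of a point $u$ is the independent set
$\{v:u\in e_v\}$. Giving weight $1/k$ to every star shows that, on a ground set of
size $n$,
\begin{equation}\label{eq:frac}
  \chi_f(\KG(\cH))\le n/k .
\end{equation}

\subsection{Codegree}

\begin{definition}
A $k$-family has \emph{codegree at most $D$} if any two distinct points lie
together in at most $D$ of its members.
\end{definition}

\begin{lemma}\label{lem:stars}
Let $\cH$ be a $k$-family of codegree at most $D$, and let $B:=k^2D$.
\begin{enumerate}
\item For every $v$, at most $B$ indices $w$ satisfy $|e_v\cap e_w|\ge2$.
\item Every independent set of $\KG(\cH)$ with more than $B$ vertices is contained
in a star.
\end{enumerate}
\end{lemma}

\begin{proof}
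The first claim holds because $e_v$ contains fewer than $k^2$ pairs of points.

For the second, let $J$ be a non-empty independent set that lies in no star, and
fix $v\in J$. For each $u\in e_v$ choose $w(u)\in J$ with $u\notin e_{w(u)}$. If
$w\in J$, then $e_w$ contains a point $u\in e_v$ and a point $u'\in e_{w(u)}$, and
$u'\ne u$. There are at most $k^2$ such pairs $(u,u')$, so $|J|\le k^2D$.
\end{proof}

\section{Our Results}\label{sec:results}

\subsection{The covering theorem}

A set of points that meets every member of $\cH$ gives an ordinary coloring of
$\KG(\cH)$ by stars. Our main tool extracts such a set, up to a controlled number
of exceptions, from an arbitrary coloring by translates.

\begin{theorem}\label{thm:covering}
Let $k\ge2$ and let $\cH$ be a $k$-family of codegree at most $D$. Suppose that
$\KG(\cH)$ has a coloring by translates of cost $x$. Then, for every
$\delta\in(0,1]$, there is a set $C$ of points with
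\[
  |C|\le(1+\delta)x
  \qquad\text{and}\qquad
  \bigl|\{v: e_v\cap C=\emptyset\}\bigr|\le\frac{6k^3Dx}{\delta}.
\]
\end{theorem}

For one class of graphs the argument leaves no exceptions, at the price of a
factor of two.

\begin{theorem}\label{thm:unique}
Suppose that any two distinct non-adjacent vertices of $G$ lie in exactly one
maximal independent set. Then $\chi(G)\le2\chi_g(G)$.
\end{theorem}

\subsection{The largest ratio}

\begin{theorem}\label{thm:ratio}
As $\Delta\to\infty$,
\[
  \sup_{\alpha(G)\le\Delta}\frac{\chi_g(G)}{\chi_f(G)}=(1+o(1))\ln\Delta .
\]
As $N\to\infty$,
\[
  \left(\frac12-o(1)\right)\ln N\le
  \max_{|V(G)|\le N}\frac{\chi_g(G)}{\chi_f(G)}\le1+\ln N .
\]
\end{theorem}

\subsection{Kneser graphs}

\begin{theorem}\label{thm:kneser}
Let $k\ge2$ and $n\ge2k$. For every $\delta\in(0,1]$,
\begin{equation}\label{eq:kneser-general}
  (1+\delta)\,\chi_g(K(n,k))\ge n-k-n\left(\frac{6k^5}{\delta n}\right)^{1/k}.
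\end{equation}
In particular,
\begin{equation}\label{eq:kneser-special}
  n-k-15\,n^{1-1/(k+1)}\le\chi_g(K(n,k))\le n-2k+2 .
\end{equation}
\end{theorem}

Both sides of \eqref{eq:kneser-special} are $(1-o(1))n$ when $k=o(\log n)$. The
omitted case $k=1$ is the complete graph, for which $\chi_f=\chi_g=n$.

\begin{corollary}\label{cor:function}
As $y\to\infty$, there are Kneser graphs with $\chi_f\le y$ and
$\chi_g\ge(1-o(1))y\ln y$.
\end{corollary}

\subsection{Symmetric independent sets}

Let $i_{\mathrm{sym}}(G,t)$ be the largest density of an independent set in
$G^{\square t}$ that is invariant under all permutations of the coordinates.

\begin{theorem}\label{thm:symmetric}
Every graph satisfies $\lim_{t\to\infty}i_{\mathrm{sym}}(G,t)=1/\chi_g(G)$.
\end{theorem}

\begin{corollary}\label{cor:hats}
Let $n\ge 2k$, and let $W(n,k,t)$ be the largest winning probability of an
anonymous strategy in the hat game with $t$ players and $k$ black hats among $n$.
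Then $W(n,k,t)\ge1/n$ for all $t$, and
\[
  \limsup_{t\to\infty}W(n,k,t)\le\frac1{\chi_g(K(n,k))}.
\]
\end{corollary}

\subsection{Assumptions of the theorems}

\subsubsection{Commutativity: necessary}

With arbitrary finite groups, Definition~\ref{def:base} gives back the fractional
chromatic number, as noted in \cite{CCH21}. For $K(n,k)$, assign to each $k$-set
$e$ the set $\{\sigma\in S_n:1\in\sigma(e)\}$. These sets are right translates of
each other and have density $k/n$, and disjoint $k$-sets receive disjoint sets.

\subsubsection{A restriction on $k$: necessary}

By \eqref{eq:kriz}, the gyrochromatic number of $K(n,k)$ is not comparable to its
chromatic number for all $k$. We do not know how far the range $k=o(\log n)$ can
be extended.

\section{Proof Sketch}\label{sec:sketch}

We outline the proof of Theorem~\ref{thm:covering} in the setting of
Section~\ref{sec:basic}, where the vertices are pairs. To keep things simple, we
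pretend that every independent set that appears is a large subset of a star.

\subsection{Step 1 --- looking around one point}

Fix $a\in A$ and write $v\to w$ if $a-T_v+T_w\in A$. All out-neighborhoods
$N^+(v)$ and all in-neighborhoods $N^-(v)$ of this relation are independent sets.

The group element $a-T_v$ has exactly $|N^+(v)|$ representations of the form
$a'-T_w$ with $a'\in A$. Share each group element equally among its
representations, and do the same for the sums $a'+T_w$. On average, an element of
$A$ collects at most $2x$. So for a suitable $a$,
\begin{equation}\label{eq:sketch}
  \sum_v\left(\frac1{|N^+(v)|}+\frac1{|N^-(v)|}\right)\le2x .
\end{equation}

\subsection{Step 2 --- matching the centers}

Every vertex $v$ now has two centers, that of the star containing $N^+(v)$ and
that of the star containing $N^-(v)$. Suppose that $v\to w$ and $v\ne w$. The
out-center of $v$ and the in-center of $w$ both belong to $e_v\cap e_w$. Two
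distinct pairs share at most one point, so these centers coincide.

\subsection{Step 3 --- balancing the two counts}

Let a point $u$ be the out-center of $r$ vertices and the in-center of $p$
vertices. By Step 2, the former have out-degree at most $p+1$, and the latter have
in-degree at most $r+1$. So $u$ contributes at least $r/(p+1)+p/(r+1)$ to
\eqref{eq:sketch}, and this is at least $2-o(1)$ when $r+p$ is large.

Hence at most about $x$ points serve as centers. Every pair contains its own
center, so almost all of the $n$ points are needed.

\subsection{Bounded fractional chromatic number: open question}

Step 2 relies on the fact that two members of a star rarely share a second point.
This fails badly when $k$ is proportional to $n$. We do not know whether
$\chi_g(K(3k,k))$ tends to infinity, and Problem 2 of \cite{CCH21} remains open.

We also do not know whether $I(K(n,k))=(1+o(1))/n$ for fixed $k\ge2$.
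Theorems~\ref{thm:kneser} and~\ref{thm:symmetric} prove the upper bound for
symmetric independent sets only.

\section{Proof of the Covering Theorem}\label{sec:covering}

\subsection{Reduction to a relation on the vertices}

For a relation $\to$ on $V$, write $N^+(v):=\{w:v\to w\}$ and
$N^-(w):=\{v:v\to w\}$.

\begin{lemma}\label{lem:relation}
Suppose that $G=(V,E)$ has a coloring by translates of cost $x$. Then there is a
reflexive relation $\to$ on $V$ such that all the sets $N^+(v)$ and $N^-(v)$ are
independent in $G$, and
\begin{equation}\label{eq:budget}
  \Phi:=\sum_{v\in V}\left(\frac1{|N^+(v)|}+\frac1{|N^-(v)|}\right)\le2x .
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\Gamma$ let
\[
  L^+(z):=\{v: z+T_v\in A\},\qquad L^-(z):=\{v: z-T_v\in A\}.
\]
If $v,w\in L^-(z)$, then $z\in(A+T_v)\cap(A+T_w)$. If $v,w\in L^+(z)$, then
$z+T_v+T_w\in(A+T_v)\cap(A+T_w)$, since $\Gamma$ is abelian. In both cases $vw$ is
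not an edge. So all the sets $L^\pm(z)$ are independent.

The map $(a,v)\mapsto(a-T_v,v)$ is a bijection from $A\times V$ onto the set of
pairs $(z,v)$ with $v\in L^+(z)$. Therefore
\[
  \sum_{a\in A}\sum_{v\in V}\frac1{|L^+(a-T_v)|}
  =\sum_{z\in\Gamma}\ \sum_{v\in L^+(z)}\frac1{|L^+(z)|}
  \le|\Gamma| .
\]
The same bound holds with $L^-(a+T_v)$ in place of $L^+(a-T_v)$. By averaging,
some $a\in A$ satisfies
\[
  \sum_{v\in V}\left(\frac1{|L^+(a-T_v)|}+\frac1{|L^-(a+T_v)|}\right)
  \le\frac{2|\Gamma|}{|A|}=2x .
\]
For this $a$, put $v\to w$ if $a-T_v+T_w\in A$. This relation is reflexive, and it
has $N^+(v)=L^+(a-T_v)$ and $N^-(w)=L^-(a+T_w)$.
\end{proof}

The two halves of $\Phi$ will be combined by the following inequality.

\begin{lemma}\label{lem:balance}
For $r,p\ge0$ and $b>0$,
\[
  \frac r{p+b}+\frac p{r+b}\ge\frac{2(r+p)}{r+p+2b}.
\]
\end{lemma}

\begin{proof}
We may assume that $r+p>0$. The Cauchy--Schwarz inequality gives
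\[
  (r+p)^2\le\left(\frac r{p+b}+\frac p{r+b}\right)\bigl(2rp+b(r+p)\bigr).
\]
Since $2rp\le(r+p)^2/2$, the last factor is at most $(r+p)(r+p+2b)/2$.
\end{proof}

\subsection{Assigning centers}

Let $\cH$, $D$ and $x$ be as in Theorem~\ref{thm:covering}, and let $B:=k^2D$.
Note that $D\ge1$, because $k\ge2$ and $\cH$ is non-empty. Fix a relation as in
Lemma~\ref{lem:relation} for the graph $\KG(\cH)$.

We first set aside the vertices with small neighborhoods:
\[
  S^+:=\{v:|N^+(v)|\le B\},\qquad S^-:=\{v:|N^-(v)|\le B\}.
\]
For a point $u$, let $s_u$ be the number of $v\in S^+\cup S^-$ with $u\in e_v$. By
\eqref{eq:budget},
\begin{equation}\label{eq:small}
  |S^+|+|S^-|\le2Bx
  \qquad\text{and hence}\qquad
  \sum_u s_u\le2kBx .
\end{equation}

For $v\notin S^+$, Lemma~\ref{lem:stars} allows us to choose a point $c^+(v)$ whose
star contains $N^+(v)$. Likewise, for $v\notin S^-$ we choose a point $c^-(v)$
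whose star contains $N^-(v)$. The relation is reflexive, so each of these points,
when defined, belongs to $e_v$. Let
\[
  r_u:=|\{v\notin S^+:c^+(v)=u\}|,\qquad
  p_u:=|\{v\notin S^-:c^-(v)=u\}|,\qquad
  b_u:=B+s_u .
\]

\begin{lemma}\label{lem:degrees}
If $c^+(v)=u$, then $|N^+(v)|\le p_u+b_u$. If $c^-(v)=u$, then
$|N^-(v)|\le r_u+b_u$.
\end{lemma}

\begin{proof}
Suppose that $c^+(v)=u$, and let $w\in N^+(v)$. Then $u\in e_w$, and one of three
cases occurs.
\begin{itemize}
\item $w\in S^-$. There are at most $s_u$ such $w$.
\item $w\notin S^-$ and $c^-(w)=u$. There are at most $p_u$ such $w$.
\item $w\notin S^-$ and $c^-(w)=u'\ne u$. Both $v$ and $w$ belong to $N^-(w)$, so
$u'\in e_v\cap e_w$. We also have $u\in e_v\cap e_w$. By Lemma~\ref{lem:stars},
there are at most $B$ such $w$.
\end{itemize}
This proves the first claim. Reversing the relation gives the second.
\end{proof}

\subsection{Finishing the proof}

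\begin{proof}[Proof of Theorem~\ref{thm:covering}]
Let $m_u:=r_u+p_u$ and $\theta_u:=m_u/(m_u+2b_u)\in[0,1)$. Group the terms of
$\Phi$ by their centers, and discard those that have no center.
Lemmas~\ref{lem:degrees} and~\ref{lem:balance} give
\begin{equation}\label{eq:theta}
  2x\ge\Phi\ge\sum_u\left(\frac{r_u}{p_u+b_u}+\frac{p_u}{r_u+b_u}\right)
  \ge2\sum_u\theta_u .
\end{equation}
Define
\[
  C:=\{u:m_u\ge2b_u/\delta\}.
\]
Every $u\in C$ has $\theta_u\ge1/(1+\delta)$, so \eqref{eq:theta} implies
$|C|\le(1+\delta)x$.

For $u\notin C$ we have $m_u+2b_u\le4b_u/\delta$, and therefore
\[
  m_u=\theta_u(m_u+2b_u)\le\frac4\delta\,\theta_u(B+s_u)
  \le\frac4\delta\,(B\theta_u+s_u).
\]
Summing this and using \eqref{eq:small} and \eqref{eq:theta},
\begin{equation}\label{eq:outside}
  \sum_{u\notin C}m_u\le\frac{4(1+2k)Bx}{\delta}.
\end{equation}

Let $M$ be the number of $v$ with $e_v\cap C=\emptyset$. Each such $v$ either lies
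in $S^+$ or has $c^+(v)\notin C$. It also either lies in $S^-$ or has
$c^-(v)\notin C$. Consequently,
\[
  2M\le|S^+|+|S^-|+\sum_{u\notin C}m_u\le2Bx+\frac{4(1+2k)Bx}{\delta}.
\]
Since $\delta\le1$ and $k\ge2$, we conclude that
$M\le(4k+3)Bx/\delta\le6k^3Dx/\delta$.
\end{proof}

\subsection{Unique maximal independent sets}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Take a coloring by translates of cost $x$ and a relation as in
Lemma~\ref{lem:relation}. By assumption, every independent set with at least two
vertices lies in exactly one maximal independent set. For a maximal independent
set $J$, let
\[
  R_J:=\{v:|N^+(v)|\ge2,\ N^+(v)\subseteq J\},\qquad
  P_J:=\{v:|N^-(v)|\ge2,\ N^-(v)\subseteq J\}.
\]
The sets $R_J$ are pairwise disjoint, and so are the sets $P_J$.

Suppose that $v\in R_J$ and $w\in N^+(v)\setminus\{v\}$. Then $N^-(w)$ and $J$ both
contain $v$ and $w$, so $w\in P_J$. It follows that $P_J\ne\emptyset$ and
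$|N^+(v)|\le|P_J|+1$. In the same way, $|N^-(w)|\le|R_J|+1$ for every $w\in P_J$.
Thus each $J$ with $R_J\ne\emptyset$ contributes to $\Phi$ at least
\[
  \frac{|R_J|}{|P_J|+1}+\frac{|P_J|}{|R_J|+1}\ge1,
\]
where we used Lemma~\ref{lem:balance} and $|R_J|+|P_J|\ge2$. Each vertex with
$N^+(v)=\{v\}$ contributes a further $1$.

These sets $J$ and these single vertices cover $V$. Hence
$\chi(G)\le\Phi\le2x$.
\end{proof}

\section{Proof for Kneser Graphs}\label{sec:kneser}

A uniformly random $k$-subset of $[n]$ avoids a given set of $m\le n-k$ points with
probability
\begin{equation}\label{eq:avoid}
  \frac{\binom{n-m}k}{\binom nk}=\prod_{i=0}^{k-1}\frac{n-m-i}{n-i}
  \ge\left(\frac{n-m-k}n\right)^k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:kneser}]
The upper bound follows from $\chi_g\le\chi$. For the lower bound, take a coloring
by translates of $K(n,k)$ of cost $x$. We may assume that $x\le n$.

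The family of all $k$-subsets of $[n]$ has codegree
\[
  D=\binom{n-2}{k-2}\le\frac{k^2}{n^2}\binom nk .
\]
Theorem~\ref{thm:covering} yields a set of $m\le(1+\delta)x$ points such that
\[
  \binom{n-m}k\le\frac{6k^3Dn}{\delta}\le\frac{6k^5}{\delta n}\binom nk .
\]
Either $m>n-k$, or \eqref{eq:avoid} applies. In both cases
\[
  (1+\delta)x\ge m\ge n-k-n\left(\frac{6k^5}{\delta n}\right)^{1/k}.
\]
Taking the infimum over colorings proves \eqref{eq:kneser-general}.

Now let $\delta:=n^{-1/(k+1)}$, so that $(\delta n)^{-1/k}=\delta$. We have
$6k^5\le14^k$ for all $k\ge2$: this holds for $k=2$, and increasing $k$ by one
multiplies the left-hand side by at most $(3/2)^5<14$. Hence
$(1+\delta)\chi_g\ge n-k-14\delta n$. Since $\chi_g\le n$, this gives
\eqref{eq:kneser-special}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:function}]
Let $k:=\lceil\ln^2y\rceil$, $n:=\lfloor yk\rfloor$ and $\delta:=1/\ln y$. By
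\eqref{eq:frac}, $\chi_f(K(n,k))\le y$. The number
$\lambda:=\ln(\delta n/(6k^5))$ equals $(1+o(1))\ln y$, so $\lambda/k\to0$. Now
\eqref{eq:kneser-general} gives
\[
  \chi_g(K(n,k))\ge\frac{n(1-e^{-\lambda/k})-k}{1+\delta}
  =(1-o(1))\frac{n\lambda}k=(1-o(1))\,y\ln y . \qedhere
\]
\end{proof}

\section{Proof for the Largest Ratio}\label{sec:ratio}

The Kneser graphs used above have too many vertices to give
Theorem~\ref{thm:ratio}. We pass to a random subfamily whose codegree is only
polylogarithmic.

\subsection{A sparse random family}

We use the following Chernoff bounds for a binomial random variable $X$. If
$\EE X\le\mu$, then $\Pr[X\ge2\mu]\le e^{-\mu/3}$. If $\EE X\ge\mu$, then
$\Pr[X\le\mu/2]\le e^{-\mu/8}$.

\begin{lemma}\label{lem:random}
Fix $\varepsilon\in(0,1/2)$. Let $n$ be sufficiently large, and put
\[
  k:=\lceil\ln^2n\rceil,\qquad m:=(1-\varepsilon)\frac{n\ln n}k .
\]
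Then there is a $k$-family with $n^2$ members on the ground set $[n]$ such that:
\begin{enumerate}
\item Its codegree is at most $2k^2$.
\item Every point lies in at most $2kn$ members.
\item Every set of at most $m$ points is disjoint from more than
$n^{1+\varepsilon/2}$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $n^2$ members independently and uniformly at random.

The expected number of members containing a given pair of points is at most $k^2$.
The expected number containing a given point is $kn$. So the probability that one
of the first two properties fails is at most $n^2e^{-k^2/3}+ne^{-kn/3}=o(1)$.

Next, $(m+k)/n\to0$ and $k(m+k)/n=(1-\varepsilon)\ln n+o(1)$. By \eqref{eq:avoid},
a member avoids a given set of at most $m$ points with probability at least
$n^{-1+\varepsilon-o(1)}$. For large $n$, the expected number of members that avoid
the set is thus at least $2n^{1+\varepsilon/2}$. So the third property fails with
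probability at most $2^n\exp(-n^{1+\varepsilon/2}/4)=o(1)$.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
By \cite{Lov75}, every graph satisfies $\chi(G)\le(1+\ln\alpha(G))\chi_f(G)$.
Together with $\chi_g\le\chi$, this gives both upper bounds.

For the lower bounds, fix $\varepsilon\in(0,1/2)$. Let $\cH$ be the family from
Lemma~\ref{lem:random} and let $G:=\KG(\cH)$. Suppose that $G$ has a coloring by
translates of cost $x\le m/(1+\varepsilon)$. In particular, $x\le n$. Apply
Theorem~\ref{thm:covering} with $\delta=\varepsilon$ and $D=2k^2$. We obtain a set
of at most $m$ points that is disjoint from at most $12k^5n/\varepsilon$ members.
For large $n$ this contradicts the third property in Lemma~\ref{lem:random}.

Hence $\chi_g(G)\ge m/(1+\varepsilon)$, and \eqref{eq:frac} gives
\begin{equation}\label{eq:gap}
  \frac{\chi_g(G)}{\chi_f(G)}\ge\frac{1-\varepsilon}{1+\varepsilon}\,\ln n
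  \ge(1-2\varepsilon)\ln n .
\end{equation}

The graph $G$ has $n^2$ vertices. By Lemma~\ref{lem:stars}, each of its independent
sets either lies in a star or has at most $2k^4$ vertices. So $\alpha(G)\le2kn$ for
large $n$.

Given $\Delta$, take $n:=\lfloor\Delta/(2\lceil\ln^2\Delta\rceil)\rfloor$. Then
$\alpha(G)\le\Delta$ and $\ln n=(1-o(1))\ln\Delta$. Given $N$, take
$n:=\lfloor\sqrt N\rfloor$. Since $\varepsilon$ was arbitrary, \eqref{eq:gap} proves
both lower bounds.
\end{proof}

\section{Symmetric Independent Sets}\label{sec:symmetric}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
The lower bound is the construction behind Theorem~\ref{thm:zhu}. Given a coloring
by translates and $z\in\Gamma$, consider
\[
  \{(v_1,\dots,v_t): z+T_{v_1}+\dots+T_{v_t}\in A\}.
\]
This set is symmetric. It is independent because the sets $L^+(\cdot)$ from the
proof of Lemma~\ref{lem:relation} are. Its density, averaged over $z$, is
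$|A|/|\Gamma|$. Hence $i_{\mathrm{sym}}(G,t)\ge1/\chi_g(G)$ for every $t$.

We turn to the upper bound. The \emph{type} of a tuple in $V^t$ is the vector in
$\bbZ^V$ that counts the occurrences of each vertex. Write $\mathbf 1_v$ for the
unit vectors of $\bbZ^V$. Let $S$ be the set of types that occur in a largest
symmetric independent set, and let $Y$ be the type of a uniformly random tuple. Then
$\Pr[Y\in S]=i_{\mathrm{sym}}(G,t)$. Moreover,
\begin{equation}\label{eq:types}
  y+\mathbf 1_v\ne y'+\mathbf 1_w
  \qquad\text{for all } y,y'\in S\text{ and } vw\in E .
\end{equation}
Indeed, otherwise a tuple of type $y$ would have an entry $w$, and replacing that
entry by $v$ would give an adjacent tuple of type $y'$.

For $v\ne w$ and every type $y$,
\[
  \frac{\Pr[Y=y-\mathbf 1_v+\mathbf 1_w]}{\Pr[Y=y]}=\frac{y_v}{y_w+1}.
\]
So the total variation distance between $Y$ and $Y+\mathbf 1_v-\mathbf 1_w$ equals
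$\EE\max\{0,1-Y_v/(Y_w+1)\}$. By the law of large numbers, it tends to zero as
$t\to\infty$. By the triangle inequality, the same is true for $Y$ and $Y+z$, where
$z\in\bbZ^V$ is any fixed vector with coordinate sum zero.

Fix a vertex $v_0$ and a positive integer $L$. Let
\[
  F:=\Bigl\{z\in\bbZ^V:\sum_vz_v=0,\ \ 0\le z_v<L\text{ for all }v\ne v_0\Bigr\},
\]
so that $|F|=L^{|V|-1}$. Each $z\in F$ satisfies
$\Pr[Y+z\in S]\ge i_{\mathrm{sym}}(G,t)-o(1)$. Therefore, for some $y$, the set
$A_0:=\{z\in F:y+z\in S\}$ has at least $(i_{\mathrm{sym}}(G,t)-o(1))|F|$ elements.

Let $\Gamma:=\bbZ_{L+1}^{V\setminus\{v_0\}}$, and let $\pi:\bbZ^V\to\Gamma$ delete
the coordinate $v_0$ and reduce the others modulo $L+1$. This map is injective on
$F$. Put $A:=\pi(A_0)$ and $T_v:=\pi(\mathbf 1_v)$.

Suppose that $\pi(z+\mathbf 1_v)=\pi(z'+\mathbf 1_w)$ for some $z,z'\in A_0$. Outside
$v_0$, the coordinates of both vectors lie in $[0,L]$, so they agree as integers.
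Both vectors have coordinate sum $1$, so $z+\mathbf 1_v=z'+\mathbf 1_w$. By
\eqref{eq:types}, $vw$ is not an edge. We have thus constructed a coloring by
translates, and
\[
  \frac1{\chi_g(G)}\ge\frac{|A|}{|\Gamma|}
  \ge\bigl(i_{\mathrm{sym}}(G,t)-o(1)\bigr)\left(\frac L{L+1}\right)^{|V|-1}.
\]
It remains to let $t\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hats}]
Identify a stack with the set of positions of its black hats. The set of winning
configurations of an anonymous strategy is symmetric. If two winning configurations
differ only in the stack of one player, then her choice is the same in both, so her
two stacks intersect. The winning set is therefore independent in
$K(n,k)^{\square t}$, and the upper bound follows from Theorem~\ref{thm:symmetric}.

The lower bound is the usual sum strategy for hat games. Let $j$ be a most likely
value of $\sum_{i=1}^t\min e_i$ modulo $n$, where $e_1,\dots,e_t$ are the stacks.
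Each player subtracts from $j$ the minima of the stacks that she sees, and points to
the position with the resulting residue. Whenever the sum equals $j$, every player
points to her first black hat. This happens with probability at least $1/n$.
\end{proof}

\end{document}
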